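\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\F}{\mathsf F}
\newcommand{\re}{\operatorname{Re}}

\title{An Exponential Bound in Vinzant's Conjecture on Phase Retrieval Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_M$ be the probability that $4M-5$ independent standard complex Gaussian measurement vectors in $\bbC^M$ are injective for phase retrieval. Vinzant conjectured that $p_M\to0$, and Li recently proved that $p_M=O(M^{-1})$. We prove that $p_M\le e^{-cM}$ for an absolute constant $c>0$. We also show that, outside an event of exponentially small probability, there are exponentially many nearly orthogonal pairs of signals such that the two signals in each pair have the same measurements.
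\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A matrix $A\in\bbC^{N\times M}$ assigns to a signal $x\in\bbC^M$ the vector $|Ax|$ of the moduli of the entries of $Ax$. These measurements do not change when $x$ is multiplied by an element of the unit circle $\mathbb T$. One calls $A$ injective for phase retrieval if this is the only loss of information, that is, if
\[
 \Phi_A:\bbC^M/\mathbb T\to\bbR^N,\qquad x\mapsto|Ax|,
\]
is injective.

Bandeira, Cahill, Mixon and Nelson \cite{BCMN} proposed $N=4M-4$ as the threshold for injectivity. Conca, Edidin, Hering and Vinzant \cite{CEHV} proved that a generic matrix with $4M-4$ rows is injective, and that $4M-5$ rows never suffice when $M=2^k+1$. In other dimensions $4M-5$ rows may suffice. Vinzant \cite{Vin} gave an example for $M=4$, which is minimal by work of Huang and Kim \cite{HK}, and Kim \cite{Kim} gave one for $M=6$. Vinzant predicted that such examples become rare as the dimension grows; see \cite[Conjecture~19]{BDLNR}.

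\begin{conj}[Vinzant]\label{conj}
For $M\ge2$ and $N=4M-5$, let $p_M$ be the probability that $\Phi_A$ is injective when $A\in\bbC^{N\times M}$ has independent standard complex Gaussian entries. Then $p_M<1$ for every $M$, and $p_M\to0$ as $M\to\infty$.
\end{conj}

Li \cite[Theorems~1.2 and~1.4]{Li} proved both assertions, the second with the rate $p_M=O(M^{-1})$. To our knowledge this is the best rate in the literature. Our first result makes the rate exponential.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that $p_M\le e^{-cM}$ for every $M\ge2$.
\end{thm}

Our second result shows that, with probability of the same form, injectivity fails in exponentially many different directions.

\begin{thm}\label{thm:many}
For every $t\in(0,1)$ there is $c=c(t)>0$ such that the following holds for all large $M$, with $A$ as in Conjecture~\ref{conj}. With probability at least $1-e^{-cM}$, there are $n\ge e^{cM}$ pairs of nonzero vectors $(x_1,y_1),\dots,(x_n,y_n)$ such that $|Ax_l|=|Ay_l|$ for every $l$, and any two of these $2n$ vectors, say $v$ and $w$, satisfy $|v^*w|\le t\|v\|\|w\|$.
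\end{thm}

\begin{rmk}
The number of pairs in Theorem~\ref{thm:many} is optimal up to the value of $c$, by the volume bound for packings of the sphere. We do not determine the true order of $p_M$. Injectivity is an open condition, so $p_4,p_6>0$, whereas $p_M=0$ for $M=2^k+1$. We do not know whether $p_M>0$ for infinitely many $M$. Since $A$ has about $4M^2$ entries, it is natural to ask whether $p_M\le e^{-cM^2}$. Our method does not reach this bound.
\end{rmk}

We start from the approach of \cite{Li}, which plants an approximate ambiguity in a random two-dimensional subspace, estimates a second moment, and corrects the approximate ambiguity to an exact one. Subag \cite{Sub} had earlier used second moments to study zeros of random real polynomial systems. The rate in \cite{Li} comes from an $L^2$ distance between two likelihoods, which is bounded there by a negative power of $M$. We prove instead an exponential bound on the \emph{lower tail} of a planted likelihood. If the lower-tail event were too likely, we could fix a small fraction of the rows so that no further conditioning on rows raises its probability by much. We then make the planted frame fit the fixed rows, and show that the resulting likelihood has average close to one on the event, which is a contradiction. This requires a planted law with exactly the Gaussian covariance, and hence a new correlation inequality (Lemma~\ref{lem:cone}).

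The conditioning step is a density increment in the tradition of Frankl and R\"odl \cite{FR}. Choosing a restriction of maximal weighted density is the standard way to obtain a spread family \cite{ALWZ,KZ} or a global function \cite{KLLM}. Lemma~\ref{lem:restrict} below is an elementary relative of the level-$d$ inequalities for global functions in \cite{KLM}.

\subsection*{Declaration of AI usage}
The arguments and the text of this paper were produced by an AI system.

\section{Proof of Theorem~\ref{thm:main}}

From now on $N=4M-5$, and $A$ has rows $a_1^*,\dots,a_N^*$. We write $\gamma_d$ for the measure on $\bbC^d$ with density $\pi^{-d}e^{-\|z\|^2}$, and $\bbP_0,\bbE_0$ for probability and expectation when the $a_i$ are independent with law $\gamma_M$. Let $\mathcal E_M$ be the set of injective matrices, so that $p_M=\bbP_0(\mathcal E_M)$. The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm, and $\|\cdot\|_\F$ the Frobenius norm. A \emph{frame} is a matrix $U\in\bbC^{M\times2}$ with $U^*U=I_2$, and $dU$ is the Haar probability measure on frames. The constants $C,C_1,C_2$ are absolute, and $C$ may change from line to line. Statements are made for $M$ sufficiently large in terms of the parameters that have been fixed.

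\subsection{The planted law}

For a phase $\phi$, consider the orthonormal vectors
\[
 \bc_\phi=\frac1{\sqrt2}\begin{pmatrix}1\\e^{i\phi}\end{pmatrix},\qquad
 \bb_\phi=\frac1{\sqrt2}\begin{pmatrix}1\\-e^{i\phi}\end{pmatrix}.
\]
Let $\nu$ be the law of $X\bc_\phi$, where $\phi$ is uniform and $X\in\bbC$ is independent of $\phi$ with density $\pi^{-1}|x|^2e^{-|x|^2}$. This measure is supported on the cone $\{|z_1|=|z_2|\}$, is invariant under $z\mapsto-z$, and has covariance $I_2$. It is the cone measure of \cite[Section~3.2]{Li} with the parameter $\eta$ there set to $1$ instead of $1/100$.

Fix $\varepsilon\in(0,1)$ and put
\[
 \sigma=e^{-\varepsilon M},\qquad \lambda=\sqrt{1-\sigma^2}.
\]
Let $g$ be the continuous density, with respect to $\gamma_2$, of $\lambda\zeta+\sigma G$, where $\zeta\sim\nu$ and $G\sim\gamma_2$ are independent. For each $A$, define a measure on frames and its total mass by
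\begin{equation}\label{eq:L}
 \pi_A(dU)=\prod_{i=1}^Ng(U^*a_i)\,dU,\qquad L(A)=\int\pi_A(dU).
\end{equation}
We say that a frame $U$ is \emph{resolved} for $A$ if there are $x,y\in\bbC^M$ with
\begin{equation}\label{eq:resolved}
 |Ax|=|Ay|\qquad\text{and}\qquad\|(x,y)-U\|_\F\le\sqrt\sigma.
\end{equation}
This is a closed condition on $(A,U)$. Let $\mathcal U_A$ be the set of frames that are not resolved for $A$. The theorem follows from two propositions.

\begin{ppn}\label{prop:tail}
There is an absolute constant $\varepsilon_0\in(0,1)$ such that for every $\varepsilon\in(0,\varepsilon_0]$ there is $c>0$ with
$\bbP_0(L\le\sigma^{1/26})\le e^{-cM}$.
\end{ppn}

\begin{ppn}\label{prop:plant}
For every $\varepsilon\in(0,1)$ we have $\bbE_0\,\pi_A(\mathcal U_A)\le\sigma^{1/13}$.
\end{ppn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varepsilon=\varepsilon_0$. For large $M$, the vectors $x,y$ in \eqref{eq:resolved} are linearly independent. So if $A\in\mathcal E_M$, then no frame is resolved and $L(A)=\pi_A(\mathcal U_A)$. By Markov's inequality and the two propositions,
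\[
 p_M\le\bbP_0(L\le\sigma^{1/26})+\sigma^{-1/26}\,\bbE_0\,\pi_A(\mathcal U_A)
 \le e^{-cM}+e^{-\varepsilon_0M/26}.
\]
This proves the theorem for large $M$. Since $p_M<1$ for every $M\ge2$ by \cite[Theorem~1.2]{Li}, the finitely many other values are covered by decreasing $c$.
\end{proof}

Sections~\ref{s:cone}--\ref{s:tail} prove Proposition~\ref{prop:tail}, and Section~\ref{s:exact} proves Proposition~\ref{prop:plant}.

\subsection{A correlation inequality for the cone}\label{s:cone}

For $K\in\bbC^{2\times2}$ with $\|K\|\le1$, let $\gamma_K$ be the centered circular Gaussian law of a pair $(Z,W)$ with marginals $\gamma_2$ and $\bbE ZW^*=K$. When $\|K\|<1$, let $\mathcal R_K$ be its continuous density with respect to $\gamma_2\otimes\gamma_2$, and set
\[
 \rho(K)=\iint\mathcal R_K(z,w)\,\nu(dz)\,\nu(dw),\qquad \Delta=\Delta(K)=\det(I_2-KK^*).
\]

\begin{lem}\label{lem:cone}
For $\|K\|<1$ we have
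\begin{equation}\label{eq:cone}
 \rho(K)\le e^{-\|K\|^2/160}\,\Delta^{-1/4}.
\end{equation}
For $\|K\|\le1/2$ we have $|\rho(K)-1|\le C\|K\|^4$.
\end{lem}

\begin{proof}
\emph{An exact formula.} We begin with the Gaussian conditioning used in \cite[Lemma~3.3]{Li}. For fixed phases $\phi,\psi$, put
\[
 u=1-|\bb_\phi^*K\bb_\psi|^2,\qquad\alpha=1-\|K^*\bb_\phi\|^2,\qquad\alpha'=1-\|K\bb_\psi\|^2.
\]
Let $p$ be the Lebesgue density of $(\bc_\phi^*Z,\bb_\phi^*Z,\bc_\psi^*W,\bb_\psi^*W)$ under $\gamma_K$. Then
$\mathcal R_K(x\bc_\phi,y\bc_\psi)=\pi^4e^{|x|^2+|y|^2}p(x,0,y,0)$, and so
\[
 \rho(K)=\bbE_{\phi,\psi}\;\pi^2\iint|x|^2|y|^2\,p(x,0,y,0)\,dx\,dy.
\]
The pair $(\bb_\phi^*Z,\bb_\psi^*W)$ has density $\pi^{-2}u^{-1}$ at the origin. Given that this pair vanishes, the other two coordinates are centered circular Gaussians. By the Schur complement formula, their covariance matrix $\Sigma$ has $\Sigma_{11}=\alpha'/u$, $\Sigma_{22}=\alpha/u$ and $\det\Sigma=\Delta/u$. The expected product of their squared moduli is $\Sigma_{11}\Sigma_{22}+|\Sigma_{12}|^2=2\Sigma_{11}\Sigma_{22}-\det\Sigma$. Hence
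\begin{equation}\label{eq:exact}
 \rho(K)=\bbE_{\phi,\psi}\left[\frac{2\alpha\alpha'}{u^3}-\frac\Delta{u^2}\right].
\end{equation}
For $\|K\|\le1/2$, the integrand equals
\[
 1-2\|K^*\bb_\phi\|^2-2\|K\bb_\psi\|^2+4|\bb_\phi^*K\bb_\psi|^2+\|K\|_\F^2+O(\|K\|^4).
\]
The quadratic terms average to zero because $\bbE_\phi\bb_\phi\bb_\phi^*=I_2/2$. This proves the second assertion.

\smallskip
\emph{Circle averages.} Let $B$ be a positive definite $2\times2$ matrix. Up to a shift of $\phi$, we have $\bb_\phi^*B\bb_\phi=\ell+d\cos\phi$, where $\ell=\frac12\operatorname{tr}B$ and $d=|B_{12}|$. Put
\[
 R=\sqrt{\ell^2-d^2}\ge\sqrt{\det B},\qquad m_s=\bbE_\phi(\ell+d\cos\phi)^s.
\]
Then $m_{-1}=1/R$. Averaging the derivative of $\phi\mapsto d\sin\phi\,(\ell+d\cos\phi)^s$ gives the recurrence
$(s+1)m_{s+1}=(2s+1)\ell m_s-sR^2m_{s-1}$. The choices $s=-1,-2,-\frac12,\frac12$ yield
\begin{equation}\label{eq:circle}
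 m_{-2}=\frac\ell{R^3},\qquad 2m_{-3}=\frac{3\ell^2-R^2}{R^5},\qquad
 m_{-3/2}=\frac{m_{1/2}}{R^2},\qquad \frac34m_{3/2}=\ell m_{1/2}-\frac{R^2}4m_{-1/2}.
\end{equation}

\smallskip
\emph{The first phase average.} Use $2\alpha\alpha'\le\alpha^2+\alpha'^2$ in \eqref{eq:exact}. Replacing $K$ by $K^*$ exchanges the roles of $\alpha$ and $\alpha'$ and preserves $\Delta$ and $\|K\|$. It therefore suffices to bound
\[
 \mathcal J=\bbE_{\phi,\psi}\bigl[2\alpha^2u^{-3}-\Delta u^{-2}\bigr]
\]
by the right side of \eqref{eq:cone}. Fix $\phi$. Then $u=\bb_\psi^*B\bb_\psi$ with $B=I_2-K^*\bb_\phi\bb_\phi^*K$, for which $\ell=(1+\alpha)/2$ and $R^2\ge\alpha$. By \eqref{eq:circle},
\[
 \bbE_\psi\bigl[2\alpha^2u^{-3}-\Delta u^{-2}\bigr]
 =R^{-3}\left(\frac{3\alpha^2\ell^2}{R^2}-\alpha^2-\Delta\ell\right)
 \le R^{-3}\bigl(3\alpha\ell^2-\alpha^2-\Delta\ell\bigr).
\]
Since $\Delta\le\alpha$, the last bracket is at least $\alpha(3\ell^2-3\ell+1)>0$. We may thus replace $R^{-3}$ by $\alpha^{-3/2}$, which gives
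\begin{equation}\label{eq:J}
 \mathcal J\le\bbE_\phi\left[\Bigl(\frac34-\frac\Delta2\Bigr)\alpha^{-1/2}+\frac12\alpha^{1/2}+\frac34\alpha^{3/2}-\frac\Delta2\alpha^{-3/2}\right].
\end{equation}

\smallskip
\emph{The second phase average.} Now let $\ell,R,m_s$ refer to $B=I_2-KK^*$, so that $\alpha=\bb_\phi^*B\bb_\phi$. Put $\beta=\sqrt\Delta$ and $\tau=1-\beta^2/R^2$. Both eigenvalues of $B$ lie in $(0,1]$, so $\beta\le R\le\ell\le(1+\beta^2)/2$. Consequently
\begin{equation}\label{eq:tau}
 0\le\tau\le\frac{(1-\beta^2)^2}{(1+\beta^2)^2}\le2(1-\beta)^2.
\end{equation}
By \eqref{eq:circle} and \eqref{eq:J},
\[
 \mathcal J\le\Bigl(\frac34-\frac{\beta^2}2-\frac{R^2}4\Bigr)m_{-1/2}+\Bigl(\ell+\frac\tau2\Bigr)m_{1/2}
 \le\frac34(1-\beta^2)\,m_{-1/2}+\frac{1+\beta^2+\tau}2\,m_{1/2}.
\]
Jensen's inequality gives $m_{-1/2}\le R^{-1/2}$ and $m_{1/2}\le\ell^{1/2}$. Therefore
\[
 \sqrt\beta\,m_{-1/2}\le(1-\tau)^{1/4}\le1-\frac\tau4,\qquad
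 \sqrt\beta\,m_{1/2}\le\frac{\beta+\ell}2\le\frac{(1+\beta)^2}4.
\]
Substituting and collecting terms, we obtain
\[
 \sqrt\beta\,\mathcal J\le1-\frac{1-\beta}8\,(1-\beta+3\beta^2+\beta^3)+\tau\,\frac{(1+\beta)(5\beta-1)}{16}.
\]
If $\beta\le1/5$, the right side is at most $1-(1-\beta)/10$. If $\beta\ge1/5$, then by \eqref{eq:tau} it is at most
\[
 1-\frac{1-\beta}8\,(2-6\beta+2\beta^2+6\beta^3)
 =1-\frac{1-\beta}8\left[\frac\beta2+\Bigl(\beta-\frac12\Bigr)^2(6\beta+8)\right]\le1-\frac{1-\beta}{80}.
\]
Finally $\beta\le(1-\|K\|^2)^{1/2}\le1-\|K\|^2/2$, and \eqref{eq:cone} follows.
\end{proof}

\subsection{Kernels and overlaps}

For $\|K\|\le1$, define
\[
 k(K)=\bbE_{\gamma_K}[g(Z)g(W)],\qquad\bar k(K)=1+|k(K)-1|.
\]
Thus $\bbE_0[g(U^*a_i)g(V^*a_i)]=k(U^*V)$ for all frames $U,V$.

\begin{lem}\label{lem:kernel}
We have $\bar k\le\sigma^{-1}$ everywhere, and
\begin{align}
 \bar k(K)&\le e^{-\|K\|^2/200}\Delta(K)^{-1/4}&&\text{for }\|K\|<1,\label{eq:global}\\
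 |k(K)-1|&\le C\|K\|^4&&\text{for }\|K\|\le1/2.\label{eq:local}
\end{align}
\end{lem}

\begin{proof}
By definition $g(z)=\int\mathcal R_{\lambda I_2}(\zeta,z)\,\nu(d\zeta)$. If $(Z,W)\sim\gamma_K$ and $G,G'\sim\gamma_2$ are independent of it and of each other, then $(\lambda Z+\sigma G,\lambda W+\sigma G')$ has law $\gamma_{\lambda^2K}$. In terms of densities, this says that
\[
 \bbE_{\gamma_K}\bigl[\mathcal R_{\lambda I_2}(\zeta,Z)\,\mathcal R_{\lambda I_2}(\zeta',W)\bigr]=\mathcal R_{\lambda^2K}(\zeta,\zeta').
\]
Both sides are continuous, so the identity holds for all $\zeta,\zeta'$. Hence $k(K)=\rho(\lambda^2K)$. We have $\lambda^4\ge4/5$ and $\Delta(\lambda^2K)\ge\max\{\Delta(K),\sigma^4\}$. So Lemma~\ref{lem:cone} gives \eqref{eq:local}, and it gives the other two bounds with $k$ in place of $\bar k$. In particular $g\in L^2(\gamma_2)$.

To pass to $\bar k$, we use the factorization from \cite[Lemma~3.4]{Li}. Take a singular value decomposition $K=O_1\Lambda O_2^*$ and write
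\[
 Z=O_1\bigl(\Lambda^{1/2}G_0+(I_2-\Lambda)^{1/2}G_1\bigr),\qquad
 W=O_2\bigl(\Lambda^{1/2}G_0+(I_2-\Lambda)^{1/2}G_2\bigr),
\]
with independent $G_0,G_1,G_2\sim\gamma_2$. Let $h_1=\bbE[g(Z)-1\mid G_0]$ and $h_2=\bbE[g(W)-1\mid G_0]$. Then $k(K)-1=\bbE h_1h_2$ and $\bbE h_j^2=k(O_j\Lambda O_j^*)-1$. By Cauchy--Schwarz,
$\bar k(K)\le\max_{j=1,2}k(O_j\Lambda O_j^*)$. The two matrices on the right have the same singular values as $K$, which completes the proof.
\end{proof}

We will use the standard description of a block of a Haar frame. For $1\le r\le M-2$, write
\begin{equation}\label{eq:block}
 U=\begin{pmatrix}P\\ \widetilde U(I_2-P^*P)^{1/2}\end{pmatrix},\qquad P\in\bbC^{r\times2}.
\end{equation}
Under $dU$, the matrix $\widetilde U$ is a Haar frame in $\bbC^{M-r}$ independent of $P$. On $\{\|P\|<1\}$, the block $P$ has Lebesgue density
\begin{equation}\label{eq:density}
 c_{M,r}\det(I_2-P^*P)^{M-r-2},\qquad
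 c_{M,r}=\frac{(M-1)!\,(M-2)!}{\pi^{2r}(M-r-1)!\,(M-r-2)!}.
\end{equation}
Indeed, the first column $z$ of $P$ has density $\pi^{-r}\frac{(M-1)!}{(M-r-1)!}(1-\|z\|^2)^{M-r-1}$. Given $z$, the second column is $(I_r-zz^*)^{1/2}$ times a vector with the same density for $M-1$ in place of $M$. Multiplying the two densities gives \eqref{eq:density}. The case $r=2$ is \cite[Lemma~3.5]{Li}.

\begin{lem}\label{lem:far}
If $t\in(0,1)$ and $\varepsilon\le t^2/2200$, then
\[
 \iint_{\|U^*V\|>t}\bar k(U^*V)^N\,dU\,dV\le e^{-t^2M/100}.
\]
\end{lem}

\begin{proof}
By unitary invariance and \eqref{eq:density}, the matrix $K=U^*V$ has density at most $M^4\Delta(K)^{M-4}$ on a fixed bounded set. Write $N=(4M-16)+11$. Bound $4M-16$ of the factors by \eqref{eq:global} and the other eleven by $\sigma^{-1}$. The powers of $\Delta$ cancel, so the integral is at most
\[
 CM^4\exp\bigl(11\varepsilon M-(4M-16)t^2/200\bigr)\le CM^4e^{-3t^2M/200}.\qedhere
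\]
\end{proof}

\subsection{Frames adapted to prescribed rows}

The next lemma builds a random frame that fits a prescribed set of rows and still has overlaps of order $M^{-1/2}$. Call $a_1,\dots,a_r\in\bbC^M$ \emph{regular} if all eigenvalues of their Gram matrix lie in $[M/2,2M]$. The empty family is regular.

\begin{lem}\label{lem:adapt}
Let $0\le r\le M/16$, and let $a_1,\dots,a_r$ be regular. There is a probability measure $\fm$ on frames such that
\begin{align}
 \fm(dU)&\le C_1^r\prod_{i=1}^rg(U^*a_i)\,dU,\label{eq:dom}\\
 \iint\|U^*V\|^{2m}\,\fm(dU)\,\fm(dV)&\le(Cm/M)^m\qquad\text{for all integers }m\ge1,\label{eq:mom}
\end{align}
where $C_1=16\pi^2e^{16}$.
\end{lem}

\begin{proof}
Suppose first that $r\ge1$. After a unitary change of coordinates, the matrix with columns $a_1,\dots,a_r$ is $\binom H0$, where $H\in\bbC^{r\times r}$ and $H^*H$ is the Gram matrix. In the notation of \eqref{eq:block}, the vectors $U^*a_i$ are the columns of $\Xi=P^*H$.

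We define $\fm$ by specifying the law of $(\Xi,\widetilde U)$. Let the columns $\zeta_1,\dots,\zeta_r$ of $\Xi$ be independent, each with law $g\,d\gamma_2$ conditioned on $\|\zeta_i\|\le2$. Let $\widetilde U$ be an independent Haar frame in $\bbC^{M-r}$. The block $P=(\Xi H^{-1})^*$ then satisfies
\begin{equation}\label{eq:P}
 \|P\|_\F^2\le\frac2M\cdot4r\le\frac12,
\end{equation}
so \eqref{eq:block} defines a frame.

Since $\int\|z\|^2g\,d\gamma_2=2$, each conditioning event has probability at least $1/2$. Under $\fm$, the Lebesgue density of $\Xi$ is therefore at most $\prod_i2\pi^{-2}g(\zeta_i)\le\prod_ig(\zeta_i)$. The map $P\mapsto P^*H$ has real Jacobian $\det(H^*H)^2\le(2M)^{2r}$. So by \eqref{eq:density} and \eqref{eq:P}, the density of $\Xi$ under $dU$ at any point of the support is at least
\[
 (2M)^{-2r}\Bigl(\frac M{2\pi}\Bigr)^{2r}e^{-2M\|P\|_\F^2}\ge C_1^{-r}.
\]
The conditional law of $\widetilde U$ given $\Xi$ is the same under both measures. This proves \eqref{eq:dom}.

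Now let $U,V$ be independent with law $\fm$, and let $P',\widetilde V$ be the components of $V$. Then
\[
 \|U^*V\|\le\|\Xi H^{-1}P'\|_\F+\|\widetilde U^*\widetilde V\|_\F.
\]
Given $P'$, each of the four entries of $\Xi H^{-1}P'$ is a sum of $r$ independent symmetric terms. The squared moduli of these terms add up to at most $4\|H^{-1}P'\|_\F^2\le4/M$. By Khintchine's inequality, the $2m$-th absolute moment of the entry is at most $(Cm/M)^m$. The squared modulus of each entry of $\widetilde U^*\widetilde V$ has law $\mathrm{Beta}(1,M-r-1)$, whose $m$-th moment is at most $m!/(M-r)^m$. These two estimates give \eqref{eq:mom}. For $r=0$, take $\fm=dU$; only the Beta estimate is needed.
\end{proof}

\subsection{The lower tail of the likelihood}\label{s:tail}

We recall the Hoeffding--Efron--Stein decomposition \cite[Section~8.3]{OD}. A square-integrable function $f$ of independent variables $(a_i)_{i\in I}$ has a unique expansion $f=\sum_{J\subset I}f_J$ in which $f_J$ depends only on $a_J=(a_i)_{i\in J}$ and has mean zero in each of these variables separately. Components with different index sets are orthogonal, and $\bbE[f\mid a_T]=\sum_{J\subset T}f_J$. We write $f_j=\sum_{|J|=j}f_J$, and $\|\cdot\|_2$ for the $L^2$ norm.

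For a Borel set $\mathcal F$ of matrices and $S\subset[N]$, the notation $\bbP_0(\mathcal F\mid a_S)$ means the measure of the section of $\mathcal F$ obtained by fixing the rows in $S$. It is thus defined for every value of $a_S$.

\begin{lem}\label{lem:restrict}
Let $\bbP_0(\mathcal F)>0$ and $\eta>0$. There are a set $S\subset[N]$ and a value of $a_S$ such that
\begin{equation}\label{eq:increment}
 \bbP_0(\mathcal F\mid a_S)\ge\tfrac12(1+\eta)^{|S|}\,\bbP_0(\mathcal F),
\end{equation}
and such that the function $f=\one_{\mathcal F}(a_S,\cdot)/\bbP_0(\mathcal F\mid a_S)$ of the remaining rows satisfies
\begin{equation}\label{eq:level}
 \|f\|_2^2\le2e^{\eta N},\qquad
 \|f_j\|_2^2\le2\bigl(e\max\{1,\eta N/j\}\bigr)^j\quad\text{for all }j\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta$ be the supremum of $(1+\eta)^{-|S|}\bbP_0(\mathcal F\mid a_S)$ over all $S$ and $a_S$. Then $\bbP_0(\mathcal F)\le\Theta\le1$. Choose $S$ and $a_S$ for which this quantity is at least $\Theta/2$. This gives \eqref{eq:increment}. For $T\subset I=[N]\setminus S$, the definition of $\Theta$ gives $0\le\bbE[f\mid a_T]\le2(1+\eta)^{|T|}$. Since $\bbE f=1$, it follows that
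\[
 \sum_{J\subset T}\|f_J\|_2^2=\bigl\|\bbE[f\mid a_T]\bigr\|_2^2\le2(1+\eta)^{|T|}.
\]
Average over a random $T$ that contains each element of $I$ independently with probability $s\in(0,1]$. This yields
\[
 \sum_js^j\|f_j\|_2^2\le2(1+s\eta)^{|I|}\le2e^{s\eta N}.
\]
The choices $s=1$ and $s=\min\{1,j/(\eta N)\}$ give \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
\emph{Choice of constants.} Let $\fm$ be any measure given by Lemma~\ref{lem:adapt}, and let $t\le1/2$. On $\{\|K\|\le t\}$ we have $\|K\|^{4j}\le t^{2j}\|K\|^{2j}$. Combine \eqref{eq:local} with \eqref{eq:mom}, once for $m=2j$ and once for $m=j$, and use $\binom Nj\le(eN/j)^j$. This gives an absolute constant $C_2$ such that, for $1\le j\le N$,
\begin{equation}\label{eq:near}
 \binom Nj\iint_{\|U^*V\|\le t}|k(U^*V)-1|^j\,\fm(dU)\,\fm(dV)\le\bigl(C_2\min\{j/N,t^2\}\bigr)^j.
\end{equation}
Fix an absolute constant $t\in(0,1/2]$ with $eC_2t^2\le1/100$, and set
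\[
 \kappa=\frac{t^2}{100},\qquad\eta=\frac\kappa{40},\qquad\varepsilon_0=\frac{t^2}{2200}=\frac\kappa{22}.
\]
Let $\varepsilon\le\varepsilon_0$. We will choose $\mu\in(0,1/16]$ so small that
\begin{equation}\label{eq:mu}
 C_1^\mu\le e^{\varepsilon/52},
\end{equation}
and so small that the union bound in the next step succeeds.

\smallskip
\emph{A good event.} For $S\subset[N]$, define
\[
 D_S(a_S)=\iint_{\|U^*V\|>t}\bar k(U^*V)^{N-|S|}\prod_{i\in S}g(U^*a_i)\,g(V^*a_i)\,dU\,dV.
\]
Let $\mathcal G$ be the event that for every $S$ with $|S|\le\mu M$, the family $a_S$ is regular and $D_S(a_S)\le e^{-\kappa M/2}$.

Since $k\le\bar k$, Lemma~\ref{lem:far} gives $\bbE_0D_S\le e^{-\kappa M}$. So for a given $S$, the bound on $D_S$ fails with probability at most $e^{-\kappa M/2}$. For a unit vector $v\in\bbC^S$, the variable $\|\sum_{i\in S}v_ia_i\|^2$ is a sum of $M$ independent standard exponentials. It differs from $M$ by more than $M/4$ with probability at most $2e^{-M/C}$. Applying this on a $\frac1{20}$-net of the unit sphere of $\bbC^S$ shows that $a_S$ fails to be regular with probability at most $2\cdot41^{2|S|}e^{-M/C}$. The number of sets $S$ with $|S|\le\mu M$ is at most $(4e/\mu)^{\mu M}$. For small $\mu$, a union bound therefore gives
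\begin{equation}\label{eq:good}
 \bbP_0(\mathcal G^c)\le e^{-c_1M}\qquad\text{for some }c_1>0.
\end{equation}

\smallskip
\emph{Fixing a few rows.} Let $\mathcal F=\mathcal G\cap\{L\le\sigma^{1/26}\}$. In view of \eqref{eq:good}, it suffices to show that
\begin{equation}\label{eq:claim}
 \bbP_0(\mathcal F)\le2(1+\eta)^{-\mu M}.
\end{equation}
Suppose that this is false, and take $S$, $a_S$ and $f$ from Lemma~\ref{lem:restrict}. The left side of \eqref{eq:increment} is at most one, so $r=|S|\le\mu M$. The section of $\mathcal F$ at $a_S$ is nonempty, and the two conditions that $\mathcal G$ imposes for this $S$ depend only on $a_S$. Hence $a_S$ is regular and $D_S(a_S)\le e^{-\kappa M/2}$.

Let $\fm$ be the measure that Lemma~\ref{lem:adapt} gives for $a_S$. With $I=[N]\setminus S$, define
\[
 Y(a_I)=\int\prod_{i\in I}g(U^*a_i)\,\fm(dU).
\]
In the rest of the proof, expectations are over $a_I$ only. By \eqref{eq:dom}, we have $Y(a_I)\le C_1^rL(a_S,a_I)$ everywhere. The function $f$ is a probability density that vanishes off the section of $\mathcal F$. So \eqref{eq:mu} gives
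\begin{equation}\label{eq:upper}
 \bbE[fY]\le C_1^r\sigma^{1/26}\le e^{-\varepsilon M/52}.
\end{equation}

\smallskip
\emph{The opposite bound.} For every frame $U$, the variable $g(U^*a_i)-1$ has mean zero. The components of $Y$ are therefore $Y_J=\int\prod_{i\in J}(g(U^*a_i)-1)\,\fm(dU)$. In particular $Y_\emptyset=1$, and for $j\ge1$,
\[
 \|Y_j\|_2^2=\binom{|I|}j\iint(k(U^*V)-1)^j\,\fm(dU)\,\fm(dV)\le v_j+w_j.
\]
Here $v_j$ and $w_j$ are the contributions of $\{\|U^*V\|\le t\}$ and $\{\|U^*V\|>t\}$, with $k-1$ replaced by its absolute value. By orthogonality,
\begin{equation}\label{eq:split}
 |\bbE[fY]-1|\le\sum_{j\ge1}\|f_j\|_2\sqrt{v_j}+\sum_{j\ge1}\|f_j\|_2\sqrt{w_j}.
\end{equation}

For the first sum, note that
\[
 \max\{1,\eta N/j\}\cdot\min\{j/N,t^2\}\le\max\{t^2,\eta\}=t^2.
\]
Thus \eqref{eq:level} and \eqref{eq:near} give $\|f_j\|_2^2\,v_j\le2(eC_2t^2)^j\le2\cdot100^{-j}$. The first sum is therefore at most $\sqrt2/9<1/4$.

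For the second sum, the binomial theorem and \eqref{eq:dom} give
\[
 \sum_{j\ge1}w_j\le\iint_{\|U^*V\|>t}\bar k(U^*V)^{|I|}\,\fm(dU)\,\fm(dV)\le C_1^{2r}D_S(a_S)\le e^{\varepsilon M/26-\kappa M/2}.
\]
We have $\varepsilon/26\le\kappa/10$ and $\eta N\le\kappa M/10$. By Cauchy--Schwarz and \eqref{eq:level}, the square of the second sum is at most
\[
 \|f\|_2^2\sum_{j\ge1}w_j\le2e^{-3\kappa M/10}.
\]
So \eqref{eq:split} gives $\bbE[fY]\ge1/2$ for large $M$. This contradicts \eqref{eq:upper} and proves \eqref{eq:claim}.
\end{proof}

\subsection{From approximate to exact ambiguities}\label{s:exact}

We now prove Proposition~\ref{prop:plant}. The argument follows \cite[Section~3.4]{Li}, adapted to our planted law and to exponentially small $\sigma$.

By Fubini's theorem and unitary invariance, $\bbE_0\,\pi_A(\mathcal U_A)$ is the probability that $U=(e_1,e_2)$ is not resolved when $A$ has density $\prod_ig(U^*a_i)$ with respect to $\bbP_0$. Under this law we may write
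\[
 a_i=\begin{pmatrix}\lambda X_i\bc_{\phi_i}+\sigma G_i\\w_i\end{pmatrix},\qquad
 a_i^0=\begin{pmatrix}X_i\bc_{\phi_i}\\w_i\end{pmatrix},
\]
where $X_i,\phi_i$ are as in the definition of $\nu$, $G_i\sim\gamma_2$ and $w_i\sim\gamma_{M-2}$, and all these variables are independent. For
$\theta=(s,b,p,q)\in\bbR\times\bbC\times\bbC^{M-2}\times\bbC^{M-2}\simeq\bbR^N$, define column vectors and functions
\[
 x_\theta=(1+s,\,b,\,p),\qquad y_\theta=(0,\,1,\,q),\qquad F_i(\theta)=|a_i^*x_\theta|^2-|a_i^*y_\theta|^2.
\]
Then $\|(x_\theta,y_\theta)-U\|_\F=\|\theta\|$. It therefore suffices to find a zero of $F:\bbR^N\to\bbR^N$ with $\|\theta\|\le\sqrt\sigma$. Let $F^0$ be the same map with $a_i^0$ in place of $a_i$. We have $F^0(0)=0$, and the real $N\times N$ matrix $J=DF^0(0)$ has independent rows.

\begin{lem}\label{lem:jac}
For $0<u<1$, with probability at least $1-CNu^{1/4}$ the matrix $J$ is invertible and $\|J^{-1}\|\le\sqrt N/u$.
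\end{lem}

\begin{proof}
Fix a unit vector $\theta$ and a row, whose index we omit from $X,\phi,w$. The corresponding coordinate of $J\theta$ is
\[
 |X|^2\bigl(s+\re(e^{-i\phi}b)\bigr)+\sqrt2\,\re\bigl(Xw^*(p-e^{i\phi}q)\bigr).
\]
Given $X$ and $\phi$, this is a real Gaussian variable, possibly degenerate. Its second moment is at least $\min\{|X|^2,|X|^4\}\,T(\phi)$, where
\[
 T(\phi)=\bigl(s+\re(e^{-i\phi}b)\bigr)^2+\|p-e^{i\phi}q\|^2.
\]
The function $T$ is a nonnegative trigonometric polynomial of degree at most two, with mean at least $1/2$. So $T(\phi)=h\prod_l|e^{i\phi}-\omega_l|$ with at most four factors, and $h\prod_l(1+|\omega_l|)\ge1/2$. For $\xi\in(0,1)$ and each $l$, we have $|e^{i\phi}-\omega_l|\ge\xi(1+|\omega_l|)$ except with probability $C\xi$. Also $|X|^2\ge\xi$ except with probability $\xi$. Outside an event of probability $C\xi$, the conditional second moment is thus at least $\xi^6/2$.

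A real Gaussian variable with second moment $\varsigma^2>0$ lies in $[-u,u]$ with probability at most $Cu/\varsigma$. Taking $\xi=u^{1/4}$, we obtain
\begin{equation}\label{eq:smallball}
 \bbP\bigl(|(J\theta)_i|\le u\bigr)\le C\xi+Cu\xi^{-3}\le Cu^{1/4}.
\end{equation}
Let $d_i$ be the distance from the $i$th row of $J$ to the span of the other rows. Condition on those rows and apply \eqref{eq:smallball} to a unit vector orthogonal to them. This gives $\bbP(d_i\le u)\le Cu^{1/4}$. If all the $d_i$ exceed $u$, then $J$ is invertible and $\|J^{-1}\|_\F^2=\sum_id_i^{-2}\le N/u^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plant}]
Except with probability $3Ne^{-M}$, all the variables $|X_i|^2$, $\|G_i\|^2$ and $\|w_i\|^2$ are at most $CM$. In that case $\|a_i\|,\|a_i^0\|\le C\sqrt M$ and $\|a_i-a_i^0\|\le C\sigma\sqrt M$. Since $F_i$ is quadratic in $\theta$, it follows that
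\[
 \|F(0)\|\le CM^{3/2}\sigma,\qquad\|DF(\theta)-J\|\le CM^{3/2}(\sigma+\|\theta\|).
\]
By Lemma~\ref{lem:jac} with $u=\sigma^{1/3}$, we also have $\|J^{-1}\|\le\sqrt N\sigma^{-1/3}$ except with probability $CN\sigma^{1/12}$.

Suppose that all these bounds hold, and let $\Psi(\theta)=\theta-J^{-1}F(\theta)$. For large $M$,
\[
 \|\Psi(0)\|\le CM^2\sigma^{2/3}\le\frac{\sqrt\sigma}2,\qquad
 \sup_{\|\theta\|\le\sqrt\sigma}\|D\Psi(\theta)\|\le CM^2\sigma^{1/6}\le\frac12.
\]
So $\Psi$ is a contraction of the closed ball of radius $\sqrt\sigma$ into itself. Its fixed point is a zero of $F$, and hence $U$ is resolved. The total failure probability is at most $3Ne^{-M}+CN\sigma^{1/12}\le\sigma^{1/13}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}

Fix $t\in(0,1)$ and take $\varepsilon=\min\{\varepsilon_0,t^2/8800\}$. Let $\mathcal B$ be the set of pairs of frames with $\|U^*V\|>t/2$. Lemma~\ref{lem:far}, applied with $t/2$, gives
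\[
 \bbE_0(\pi_A\otimes\pi_A)(\mathcal B)=\iint_{\mathcal B}k(U^*V)^N\,dU\,dV\le e^{-t^2M/400}.
\]
Combine this with Propositions~\ref{prop:tail} and~\ref{prop:plant} and Markov's inequality. For some $c'=c'(t)>0$, with probability at least $1-e^{-c'M}$ the matrix $A$ satisfies
\[
 L(A)>\sigma^{1/26},\qquad\pi_A(\mathcal U_A)\le\tfrac12\sigma^{1/26},\qquad(\pi_A\otimes\pi_A)(\mathcal B)\le e^{-t^2M/800}.
\]
Fix such an $A$. The resolved frames have $\pi_A$-mass at least $\frac12\sigma^{1/26}$. Let $\widehat\pi$ be the restriction of $\pi_A$ to these frames, normalized to be a probability measure. Then
\[
 (\widehat\pi\otimes\widehat\pi)(\mathcal B)\le4\sigma^{-1/13}e^{-t^2M/800}\le e^{-t^2M/1000}.
\]
Draw $n=\lceil e^{t^2M/3000}\rceil$ independent frames from $\widehat\pi$. The expected number of pairs among them that lie in $\mathcal B$ is less than one. So there are resolved frames $U_1,\dots,U_n$ with $\|U_l^*U_m\|\le t/2$ for all $l\ne m$.

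For each $l$, choose $(x_l,y_l)$ as in \eqref{eq:resolved} for the frame $U_l$. Then $|Ax_l|=|Ay_l|$. Each of the $2n$ vectors has norm $1+O(\sqrt\sigma)$, and the inner product of any two of them has modulus at most $t/2+O(\sqrt\sigma)$. For large $M$, this proves the theorem with $c=\min\{c',t^2/3000\}$.\qed

\begin{thebibliography}{99}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang,
\emph{Improved bounds for the sunflower lemma},
Ann. of Math. (2) \textbf{194} (2021), 795--815.

\bibitem{BCMN}
A.~S. Bandeira, J.~Cahill, D.~G. Mixon and A.~A. Nelson,
\emph{Saving phase: injectivity and stability for phase retrieval},
Appl. Comput. Harmon. Anal. \textbf{37} (2014), 106--125.

\bibitem{BDLNR}
A.~S. Bandeira, D.~Dmitriev, K.~Lucca, P.~Nizi\'c-Nikolac and A.~R\"odder,
\emph{Randomstrasse101: Open Problems of 2025}, arXiv:2603.29571 (2026).

\bibitem{CEHV}
A.~Conca, D.~Edidin, M.~Hering and C.~Vinzant,
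\emph{An algebraic characterization of injectivity in phase retrieval},
Appl. Comput. Harmon. Anal. \textbf{38} (2015), 346--356.

\bibitem{FR}
P.~Frankl and V.~R\"odl,
\emph{Forbidden intersections},
Trans. Amer. Math. Soc. \textbf{300} (1987), 259--286.

\bibitem{HK}
M.~Huang and J.~Kim,
\emph{Phase retrieval in $\bbC^4$ requires exactly eleven measurements}, arXiv:2607.27719 (2026).

\bibitem{KLLM}
P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer,
\emph{Hypercontractivity for global functions and sharp thresholds}, arXiv:1906.05568 (2019).

\bibitem{KLM}
N.~Keller, N.~Lifshitz and O.~Marcus,
\emph{Sharp hypercontractivity for global functions}, arXiv:2307.01356 (2023).

\bibitem{Kim}
M.~Kim,
\emph{Nineteen vectors and a certificate of their phase-retrieval injectivity in $\bbC^6$}, arXiv:2608.06822 (2026).

\bibitem{KZ}
A.~Kupavskii and D.~Zakharov,
\emph{Spread approximations for forbidden intersections problems}, arXiv:2203.13379 (2022).

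\bibitem{Li}
Z.~Li,
\emph{Resolution of Vinzant's conjecture on phase retrieval injectivity}, arXiv:2606.17922 (2026).

\bibitem{OD}
R.~O'Donnell,
\emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Sub}
E.~Subag,
\emph{Concentration for the zero set of large random polynomial systems}, arXiv:2303.11924 (2023).

\bibitem{Vin}
C.~Vinzant,
\emph{A small frame and a certificate of its injectivity},
in Sampling Theory and Applications (SampTA), IEEE, 2015, 197--200.

\end{thebibliography}

\end{document}
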